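\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\rd}{{\mathbb R}^d}
\newcommand{\zd}{{\mathbb Z}^d}
\newcommand{\td}{{\mathbb T}^d}
\newcommand{\nul}{{\bf 0}}
\newcommand{\h}{\widehat}
\newcommand{\w}{\widetilde}
\newcommand{\vp}{\varphi}
\newcommand{\Sch}{\mathcal S}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Mp}{\mathcal M_p}
\newcommand{\B}{\mathcal B}
\newcommand{\Bes}{\mathbb B_{p;M}^{\alpha(\cdot)}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\title{A short proof of the $L_p$-error estimate\\
for multivariate quasi-projection operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quasi-projection operators $Q_j(f,\vp,\w\vp)$ with a matrix dilation are
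studied for a function $\vp$ and a tempered distribution $\w\vp$. Under the
Strang--Fix conditions, weak compatibility, and conditions on certain Fourier
multipliers, Kolomoitsev and Skopina estimated the $L_p$-error of these
operators, $1\le p\le\infty$, by anisotropic moduli of smoothness and best
approximations. We give a short self-contained proof of their theorem in its
full generality. The operator is written as a limit of bounded linear
operators, which reduces the problem to Schwartz functions, and the mixed
derivatives of a band-limited function are written explicitly as averages of
its differences.
\end{abstract}

\section{Introduction}

A dilation matrix $M$, a function $\vp$, and a tempered distribution $\w\vp$
generate the quasi-projection operators
$$
Q_j(f,\vp,\w\vp)=\sum_{k\in\zd}\langle f,\w\vp_{jk}\rangle\,\vp_{jk},
\qquad \vp_{jk}=|\det M|^{j/2}\vp(M^j\cdot+k).
$$
Integrable $\w\vp$ give the scaling expansions of wavelet theory and the
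Kantorovich-type operators. The delta-function and its derivatives give
sampling expansions, which are not bounded in $L_p$ for $p<\infty$.

The Fourier analysis of approximation by such sums goes back to Strang and
Fix~\cite{SF}; for later developments see, e.g., \cite{BDR,Jia,Joh}.
Kolomoitsev and Skopina obtained estimates by moduli of smoothness for
Kantorovich--Kotelnikov operators in~\cite{KS17} and for sampling-type
operators with a decaying $\vp$ in~\cite{KS20}. The main theorem
of their paper~\cite[Theorem~20]{KS21} covers both kinds of operators, decaying
as well as band-limited $\vp$, and all $1\le p\le\infty$. Its proof rests on
twelve lemmas, six of which are quoted from other works. We know of no other
proof of the full statement. In~\cite{KS22}, the case $p=\infty$ is extended to
non-decaying $f$ along similar lines. The recent papers~\cite{K25,K26} deduce
estimates of this type from two abstract assumptions: stability of the operator
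and an error bound for band-limited functions.

The aim of this paper is a simpler proof of~\cite[Theorem~20]{KS21}, which is
Theorem~\ref{main} below. The simplification has three sources.

First, no approximants of nearly best order are constructed. We show that $Q_0$
is the limit of linear operators $T_\nu$ that are bounded in the $L_p$-norm.
The terms of the series $T_0+\sum_\nu(T_{\nu+1}-T_\nu)$ correspond one by one
to the terms of the required estimate. Since $T_\nu$ is bounded, its error has
to be estimated only for Schwartz functions, and this is done for all $p$ at
once.

Second, the multivariate Nikol'skii--Stechkin inequality is replaced by the
identity
\begin{equation}\label{key}
D^\beta P=\frac1{s!}\int_{\rd}D^\beta K(h)\,\Delta_h^sP\,dh,
\qquad \beta_1+\dots+\beta_d=s,
\end{equation}
where $P$ is band-limited and $K$ is a reproducing kernel. The identity comes
from differentiating $\Delta_h^sP$ with respect to the step $h$. It needs
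neither mixed differences nor directional derivatives
(cf.~\cite{K25,KT,Wil}). We have no reference for it, although a formula this
elementary may well have been noticed before.

Third, a band-limited $\vp$ is the image of the same kernel $K$ under a Fourier
multiplier. Hence all the bounds for sums of shifts and for sequences of
samples follow from Young's inequality on $\zd$, and the two classes of $\vp$
need no separate treatment afterwards.

One part of the original argument is kept: the estimate for band-limited
functions by Poisson's and Taylor's formulas (Step~1 of our proof) is a
shortened form of the one in~\cite{KS21}. Other borrowed devices are credited
where they occur. Everything is proved from textbook facts of real and Fourier
analysis.

Section~2 fixes the notation, and Section~3 recalls the definitions. Three
auxiliary lemmas are proved in Section~4. In Section~5, we identify the limit
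of the operators $T_\nu$ (Subsection~5.1) and prove the theorem
(Subsection~5.2).

\section{Notation}

We mostly follow the notation of~\cite{KS21}. The torus $\td$ is identified
with the cube $[-1/2,1/2]^d$, and $[\beta]=\beta_1+\dots+\beta_d$ for
$\beta\in\Z_+^d$. Throughout, $M$ is a dilation matrix, that is, all its
eigenvalues exceed one in modulus. Thus $\|M^{-\nu}\|\to0$ as $\nu\to\infty$.
We write $m=|\det M|$, $M^*$ for the transpose of $M$, and
$\psi_{jk}=m^{j/2}\psi(M^j\cdot+k)$.

The symbol $\Sch$ stands for the Schwartz class,
$\h f(\xi)=\int f(x)e^{-2\pi i(x,\xi)}dx$, and
$\langle f,g\rangle=\int f\overline g$. A function is band-limited if its
Fourier transform has compact support. We put
$\Lambda_\Psi f=\mathcal F^{-1}(\Psi\h f)$.

Let $1\le p\le\infty$ and $1/p+1/p'=1$. By $X_p$ we mean the closure of $\Sch$
in $L_p=L_p(\rd)$, and by $\ell_p^0$ the closure of the finitely supported
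sequences in $\ell_p(\zd)$. So $X_p=L_p$ and $\ell_p^0=\ell_p$ for $p<\infty$,
while $X_\infty=C_0$ and $\ell_\infty^0={\rm c}_0$ consist of the continuous
functions and of the sequences that vanish at infinity. The space $\Lc_p$ is
defined by the norm
$$
\|\psi\|_{\Lc_p}=\Big\|\sum_{k\in\zd}|\psi(\cdot+k)|\Big\|_{L_p(\td)};
$$
note that $\Lc_p\subset\Lc_1=L_1$.

For a non-singular matrix $A$ and $s\in\N$, we set
$$
\B_{A,p}=\{P\in L_p:\ \supp\h P\subset A^*\td\},\qquad
E_A(f)_p=\inf_{P\in\B_{A,p}}\|f-P\|_p,
$$
$$
\Delta_h^sf=\sum_{n=0}^s(-1)^n\binom sn f(\cdot+nh),\qquad
\Omega_s(f,A)_p=\sup_{|A^{-1}h|<1}\|\Delta_h^sf\|_p,
$$
and $\omega_s(f,1)_p=\Omega_s(f,I)_p$.

The class $\mathcal A_M$ consists of the positive functions $\alpha$ of a
matrix argument with $\alpha(M^{\nu+1})\le c\,\alpha(M^\nu)$ for all
$\nu\in\Z_+$. For such $\alpha$, we abbreviate
$$
w_\nu=m^{\nu/p}\alpha(M^\nu),\qquad\text{so that}\quad w_{\nu+1}\le c\,w_\nu.
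$$
The Besov-type space $\Bes$ is the set of $f\in X_p$ with
$\sum_{\nu\ge0}w_\nu E_{M^\nu}(f)_p<\infty$.

Finally, $\eta$ is a real $C^\infty$-function equal to $1$ on $\td$ and to $0$
outside $2\td$, and $\eta_\delta=\eta(\delta^{-1}\cdot)$. The constants $c$ may
change from line to line. They are independent of the function being
approximated and of the indices $j$, $\mu$, and $\nu$.

\section{Preliminary information and main definitions}

\begin{defi}
The \emph{Strang--Fix conditions of order $s$} hold for $\vp$ if all
derivatives of $\h\vp$ of order less than $s$ vanish on $\zd\setminus\{\nul\}$.
The pair $\vp$, $\w\vp$ is \emph{weakly compatible of order $s$} if all
derivatives of $1-\overline{\h\vp}\,\h{\w\vp}$ of order less than $s$ vanish
at~$\nul$.
\end{defi}

The conjugation bar is omitted in~\cite[Definition~2]{KS21}, but this is the
condition used in the proof there.

\begin{defi}
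A bounded measurable function $\Psi$ is a \emph{Fourier multiplier},
$\Psi\in\Mp$, if $\|\Lambda_\Psi f\|_p\le C\|f\|_p$ for all $f\in L_2\cap L_p$.
The least such $C$ is $\|\Psi\|_{\Mp}$.
\end{defi}

Replacing $f$ by $f(t\cdot)$ or by $\overline{f(-\cdot)}$, we see that
\begin{equation}\label{inv}
\|\Psi(t\cdot)\|_{\Mp}=\|\overline\Psi\|_{\Mp}=\|\Psi\|_{\Mp},\qquad t>0.
\end{equation}

Let $\w\vp$ be a tempered distribution whose Fourier transform is a locally
bounded measurable function. For a band-limited $P\in L_2$, put
$$
\w\Lambda P=\mathcal F^{-1}\big(\overline{\h{\w\vp}}\,\h P\big),\qquad
\Gamma P=\big\{\langle\h P,\h{\w\vp_{0k}}\rangle\big\}_{k\in\zd}
=\big\{\w\Lambda P(-k)\big\}_{k\in\zd}.
$$
Both $P$ and $\w\Lambda P$ have integrable Fourier transforms and therefore lie
in $C_0$. We write $\w\vp\in\Sch'_{\alpha,p;M}$ if
\begin{equation}\label{class}
\|\w\Lambda P\|_p\le\alpha(M^\nu)\|P\|_p\qquad
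\text{for all } P\in\B_{M^\nu,p}\cap L_2,\ \nu\in\Z_+.
\end{equation}

For $\w\vp\in\Sch'_{\alpha,p;M}$, the operators $Q_j$ are considered in three
cases:
\begin{itemize}
\item[(I)] $f\in\Bes$;
\item[(II)] $p<\infty$, $\w\vp\in\Lc_{p'}$, and $f\in L_p$;
\item[(III)] $p=\infty$, $\alpha$ is constant, and $f\in C_0$.
\end{itemize}

\begin{defi}[\cite{KS21}]\label{coef}
In case {\rm(II)}, $\langle f,\w\vp_{0k}\rangle$ is the usual integral. In
cases {\rm(I)} and {\rm(III)},
$$
\langle f,\w\vp_{0k}\rangle=\lim_{\mu\to\infty}(\Gamma P_\mu)_k,
$$
where $P_\mu\in\B_{\delta M^\mu,p}\cap L_2$ and
$\|f-P_\mu\|_p\le c\,E_{\delta_pM^\mu}(f)_p$. Here $\delta\in(0,1]$,
$\delta_p=\delta$ for $p<\infty$, and $\delta_\infty=\delta/2$. In all cases,
$\langle f,\w\vp_{jk}\rangle=m^{-j/2}\langle f(M^{-j}\cdot),\w\vp_{0k}\rangle$
for $j\in\Z_+$.
\end{defi}

The proof in~\cite{KS21} applies the following classical inequalities of
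Jackson and Nikol'skii--Stechkin to the functions $P_\mu$
(see~\cite{KT,Nik,Wil}).

\medskip
\noindent{\bf Theorem A.} {\it If $f\in L_p$ and $P\in\B_{I,p}$, then
$E_I(f)_p\le c\,\omega_s(f,1)_p$ and
$\sum_{[\beta]=s}\|D^\beta P\|_p\le c\,\omega_s(P,1)_p$.}
\medskip

That route is long because the functions $P_\mu$ depend on $f$ nonlinearly.
They have to be constructed inside $L_2$, separately for $p<\infty$ and
$p=\infty$, and different choices have to be compared. We use neither
Theorem~A nor the existence of $P_\mu$. Instead, Lemma~\ref{lim} gives a linear
formula for the coefficients and shows that every choice of $P_\mu$ leads
to it.

\section{Auxiliary results}

One kernel serves in all the arguments. Take an open ball centered at $\nul$
that contains $s\td$, all the sets $M^{*-\nu}\td$ with $\nu\in\Z_+$, and also
$\supp\h\vp$ if $\vp$ is band-limited. Fix a real even function
$\theta\in C_c^\infty(\rd)$ equal to $1$ on this ball, and put
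$$
K=\mathcal F^{-1}\theta,\qquad K_\nu=m^\nu K(M^\nu\cdot),\qquad
V_\nu f=K_\nu*f.
$$
Then $K\in\Sch$ is real and even, $\int K=1$, and
$\h{K_\nu}=\theta(M^{*-\nu}\cdot)$. Consequently,
\begin{equation}\label{V}
\|V_\nu f\|_p\le\|K\|_1\|f\|_p,\qquad
V_\nu P=P\quad\text{for } P\in\B_{M^\mu,p},\ \mu\le\nu.
\end{equation}
Band-limited Schwartz functions are dense in $X_p$, and each of them lies in
$\B_{M^\nu,p}$ for all large $\nu$. Hence $V_\nu f\to f$ and
$E_{M^\nu}(f)_p\to0$ for $f\in X_p$.

\begin{lem}\label{diff}
Let $\delta\in(0,1]$. For every $f\in\Sch$, there is $P\in\Sch$ such that
$\supp\h P\subset\delta\td$ and
$$
\|f-P\|_p+\sum_{[\beta]=s}\|D^\beta P\|_p\le c\,\omega_s(f,1)_p.
$$
\end{lem}
{\bf Proof.} For $L,g\in\Sch$, let $J_Lg=\int_{\rd}L(h)\Delta_h^sg\,dh$. If
$N=\lfloor|h|\rfloor+1$, then $\Delta_h^1$ is a sum of $N$ translates of
$\Delta_{h/N}^1$, whence $\|\Delta_h^sg\|_p\le(1+|h|)^s\omega_s(g,1)_p$.
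Minkowski's inequality and a direct computation give
\begin{equation}\label{J}
\|J_Lg\|_p\le c(L)\,\omega_s(g,1)_p,\qquad
\h{J_Lg}(\xi)=\sum_{n=0}^s(-1)^n\binom sn\h L(-n\xi)\,\h g(\xi).
\end{equation}
We use~\eqref{J} twice.

The first use is the classical Jackson--Stechkin construction
(see~\cite[5.2]{Nik}). Let $\h L=\theta(\lambda\cdot)$, with $\lambda$ so large
that $\supp\h L\subset\delta\td$, and set $P=f-J_Lf$. In $\h P$, the term with
$n=0$ cancels $\h f$. Thus $P\in\Sch$, $\supp\h P\subset\delta\td$, and
$\|f-P\|_p\le c\,\omega_s(f,1)_p$.

Now take $L=D^\beta K$, $[\beta]=s$. For $\xi\in\td$ and $0\le n\le s$, we have
$\theta(-n\xi)=1$, so $\h L(-n\xi)=(-n)^s(2\pi i\xi)^\beta$. Since
$\sum_{n=0}^s(-1)^n\binom sn(-n)^s=s!$, we obtain $J_LP=s!\,D^\beta P$, which
is~\eqref{key}. Therefore,
$$
\|D^\beta P\|_p\le c\,\omega_s(P,1)_p
\le c\big(\omega_s(f,1)_p+2^s\|f-P\|_p\big)\le c\,\omega_s(f,1)_p.
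\quad\Diamond
$$

Part (i) of the next lemma is known (see~\cite{JM,NU}). We include its short
proof.

\begin{lem}\label{shift}
{\rm(i)} For all $1\le p\le\infty$,
$$
\Big\|\sum_k|a_k\psi_{0k}|\Big\|_p\le\|\psi\|_{\Lc_p}\|a\|_{\ell_p},\qquad
\big\|\{\langle f,\psi_{0k}\rangle\}_k\big\|_{\ell_p}
\le\|\psi\|_{\Lc_{p'}}\|f\|_p.
$$
{\rm(ii)} Let $\vp\in\Lc_p$, or let $\vp$ be band-limited with $\h\vp\in\Mp$.
Then $\Phi a=\sum_ka_k\vp_{0k}$ is a bounded operator from $\ell_p^0$ to $L_p$,
and the series converges unconditionally in $L_p$.
\end{lem}
{\bf Proof.} (i) For fixed $x$, Young's inequality on $\zd$ shows that the
sequence $\{\sum_k|a_k\psi(x+n+k)|\}_n$ has $\ell_p$-norm at most
$\|a\|_{\ell_p}\sum_n|\psi(x+n)|$. Taking the $L_p(\td)$-norm in $x$, we get
the first inequality. Used with $p'$ in place of $p$, it gives
$\sum_k|a_k\langle f,\psi_{0k}\rangle|
\le\|f\|_p\|\psi\|_{\Lc_{p'}}\|a\|_{\ell_{p'}}$, and the second inequality
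follows.

(ii) It is enough to prove the bound for finitely supported $a$, because the
tails of a sequence in $\ell_p^0$ are small in norm. For $\vp\in\Lc_p$,
apply~(i). In the band-limited case, $\vp=\Lambda_{\h\vp}K$, so
$\Phi a=\Lambda_{\h\vp}\big(\sum_ka_kK_{0k}\big)$, and we apply~(i) to
$K$.~~$\Diamond$

\begin{lem}\label{trunc}
Let $\w\vp\in\Sch'_{\alpha,p;M}$, $\alpha\in\mathcal A_M$. The operators
$\Gamma_\nu=\Gamma V_\nu$, $\nu\in\Z_+$, extend from $X_p\cap L_2$ to bounded
operators $X_p\to\ell_p^0$, and
\begin{equation}\label{G}
\|\Gamma_\nu\|\le c\,w_\nu,\qquad
\|\Gamma_{\nu+1}f-\Gamma_\nu f\|_{\ell_p}\le c\,w_\nu E_{M^\nu}(f)_p,
\quad f\in X_p.
\end{equation}
\end{lem}
{\bf Proof.} We begin with the usual reproducing-kernel proof of the
Plancherel--P\'olya inequality. The points $M^\nu(x+k)$, $k\in\zd$, are at
least $(\sup_\mu\|M^{-\mu}\|)^{-1}$ apart, and $K$ decays rapidly. Hence
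$\|K_\nu\|_{\Lc_\infty}\le c\,m^\nu$. Also $\|K_\nu\|_{\Lc_1}=\|K\|_1$, and so
$\|K_\nu\|_{\Lc_{p'}}\le c\,m^{\nu/p}$ by H\"older's inequality. If
$P\in\B_{M^\nu,p}\cap L_2$ and $u=\w\Lambda P$, then
$u(-k)=V_\nu u(-k)=\langle u,K_\nu(\cdot+k)\rangle$. By Lemma~\ref{shift}(i)
and~\eqref{class},
\begin{equation}\label{PP}
\|\Gamma P\|_{\ell_p}\le c\,m^{\nu/p}\|u\|_p\le c\,w_\nu\|P\|_p.
\end{equation}
Moreover, $\Gamma P\in\ell_p^0$, since $u\in C_0$.

Fix $r\in\N$ with $\supp\theta\cup M^*\supp\theta\subset M^{*r}\td$. For
$f\in X_p\cap L_2$, both $V_\nu f$ and $V_{\nu+1}f$ belong to
$\B_{M^{\nu+r},p}\cap L_2$. As $w_{\nu+r}\le c\,w_\nu$, inequality~\eqref{PP}
yields
$$
\|\Gamma_\nu f\|_{\ell_p}\le c\,w_\nu\|f\|_p,\qquad
\|\Gamma_{\nu+1}f-\Gamma_\nu f\|_{\ell_p}
\le c\,w_\nu\|(V_{\nu+1}-V_\nu)f\|_p.
$$
The operators and both inequalities extend to $X_p$ by continuity.
By~\eqref{V}, the operator $V_{\nu+1}-V_\nu$ annihilates $\B_{M^\nu,p}$, so the
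last norm is at most $2\|K\|_1E_{M^\nu}(f)_p$.~~$\Diamond$

\section{Main results}

\subsection{Main lemma}

\begin{lem}\label{lim}
Let $\w\vp\in\Sch'_{\alpha,p;M}$, $\alpha\in\mathcal A_M$. In each of the cases
{\rm(I)--(III)},
\begin{equation}\label{formula}
\{\langle f,\w\vp_{0k}\rangle\}_k=\lim_{\nu\to\infty}\Gamma_\nu f
\qquad\text{in }\ell_p^0.
\end{equation}
In cases {\rm(II)} and {\rm(III)}, $\sup_\nu\|\Gamma_\nu\|<\infty$.
\end{lem}
{\bf Proof.} In case (II), Fubini's theorem gives
$\Gamma_\nu f=\{\langle V_\nu f,\w\vp_{0k}\rangle\}_k$ for $f\in\Sch$, and this
extends to $f\in L_p$ by continuity. Both claims follow from
Lemma~\ref{shift}(i), \eqref{V}, and the convergence $V_\nu f\to f$.

In case (I), the limit in~\eqref{formula} exists by~\eqref{G}. In case (III),
$w_\nu$ is constant, so the operators $\Gamma_\nu$ are uniformly bounded. The
limit exists because $\Gamma_\nu f$ is eventually constant for the dense set of
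band-limited $f\in\Sch$.

It remains to compare this limit with Definition~\ref{coef}. For any $P_\mu$ as
there, $\Gamma P_\mu=\Gamma_\mu P_\mu$ by~\eqref{V}, and hence
$$
\|\Gamma_\mu f-\Gamma P_\mu\|_{\ell_p}\le c\,w_\mu E_{\delta_pM^\mu}(f)_p.
$$
Choose $q\in\N$ such that $\td\subset\delta_pM^{*n}\td$ for all $n\ge q$. Then
\begin{equation}\label{index}
w_\mu E_{\delta_pM^{\mu+j}}(f)_p\le c\,w_{\mu-q}E_{M^{\mu-q}}(f)_p,
\qquad \mu\ge q,\ j\ge0.
\end{equation}
In both cases, the right-hand side tends to zero as $\mu\to\infty$. Taking
$j=0$ completes the proof.~~$\Diamond$

\begin{rem}\rm
Formula~\eqref{formula} defines the coefficients even when no sequence $P_\mu$
exists, as happens for a band-limited $f\in X_p\setminus L_2$. The theorem
below covers these functions as well.
\end{rem}

\subsection{The case of weak compatibility of $\vp$ and $\w\vp$}

\begin{theo}[{\cite[Theorem~20]{KS21}}]\label{main}
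Let $1\le p\le\infty$, $s\in\N$, $\delta\in(0,1]$, let $M$ be a dilation
matrix, and let $\alpha\in\mathcal A_M$. Assume that
$\w\vp\in\Sch'_{\alpha,p;M}$, $\vp\in L_p$, and
\begin{itemize}
\item[$1)$] either $\vp\in\Lc_p$, or $\vp$ is band-limited and $\h\vp\in\Mp$;
\item[$2)$] $\vp$ satisfies the Strang--Fix conditions of order $s$;
\item[$3)$] the pair $\vp$, $\w\vp$ is weakly compatible of order $s$;
\item[$4)$] the functions $\eta_\delta D^\beta(\overline{\h\vp}\,\h{\w\vp})$
and $\eta_\delta D^\beta\h\vp(\cdot+l)$ belong to $\Mp$ whenever $[\beta]=s$
and $l\in\zd\setminus\{\nul\}$;
\item[$5)$] $\sum_{l\ne\nul}\|\eta_\delta D^\beta\h\vp(\cdot+l)\|_{\Mp}<\infty$
whenever $[\beta]=s$.
\end{itemize}
Then, for all $f\in\Bes$ and $j\in\Z_+$,
\begin{equation}\label{est1}
\|f-Q_j(f,\vp,\w\vp)\|_p\le c\Big(\Omega_s(f,M^{-j})_p
+m^{-\frac jp}\sum_{\nu=j}^\infty m^{\frac\nu p}\alpha(M^{\nu-j})
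E_{M^\nu}(f)_p\Big).
\end{equation}
If $p<\infty$, $\w\vp\in\Lc_{p'}$, and $f\in L_p$, or if $p=\infty$,
$\w\vp\in\Sch'_{{\rm const},\infty;M}$, and $f\in C_0$, then
\begin{equation}\label{est2}
\|f-Q_j(f,\vp,\w\vp)\|_p\le c\,\Omega_s(f,M^{-j})_p.
\end{equation}
The constant $c$ is independent of $f$ and $j$.
\end{theo}
{\bf Proof.} Neither conditions 1)--5) nor~\eqref{est2} involve $\alpha$. So
for $p=\infty$ we may take $\alpha$ constant when proving~\eqref{est2}. Thus we
have to prove~\eqref{est1} in case (I) and~\eqref{est2} in cases (II) and (III).

\smallskip
\emph{Step 1. Band-limited functions.} Let $P\in\Sch$,
$\supp\h P\subset\delta\td$. We claim that
\begin{equation}\label{band}
\|P-\Phi\Gamma P\|_p\le c\sum_{[\beta]=s}\|D^\beta P\|_p.
\end{equation}
Put $u=\w\Lambda P$. The function $\h u$ is bounded and supported in $\td$, and
the numbers $u(-k)$ are the Fourier coefficients of its periodization:
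$$
\sum_{k\in\zd}u(-k)e^{2\pi i(k,\xi)}=\sum_{l\in\zd}\h u(\xi-l).
$$
The left series is periodic and converges in $L_2(\td)$, and the right one
converges boundedly almost everywhere. Hence both converge in
$L_1\big(\rd,(1+|\xi|)^{-d-1}d\xi\big)$. This remains true after multiplication
by $\h\vp$, which is bounded under either alternative in~1). Multiplying by
$\h\vp$ and taking inverse Fourier transforms, we obtain in $\Sch'$
\begin{equation}\label{poisson}
P-\Phi\Gamma P=\Lambda_{\Psi_{\nul}}P
-\sum_{l\ne\nul}e^{2\pi i(l,\cdot)}\Lambda_{\Psi_l}u,
\end{equation}
where $\Psi_{\nul}=1-\h\vp\,\overline{\h{\w\vp}}$ and $\Psi_l=\h\vp(\cdot+l)$
for $l\ne\nul$.

Let $g$ be $P$ or $u$. By 2) and 3), the derivatives of $\Psi_l$ of order less
than $s$ vanish at $\nul$. Since $\eta_\delta=1$ on $\delta\td$, Taylor's
formula gives\footnote{This also holds if the derivatives in 4) are only
distributional. They are bounded inside $\delta\td$, so $\Psi_l$ has Lipschitz
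derivatives of order $s-1$ there, and Taylor's formula follows for almost all
$\xi$ by mollification.}
$$
\Psi_l(\xi)\h g(\xi)=\sum_{[\beta]=s}\frac{s}{(2\pi i)^s\beta!}
\int_0^1(1-t)^{s-1}(\eta_\delta D^\beta\Psi_l)(t\xi)\,\h{D^\beta g}(\xi)\,dt.
$$
We have $D^\beta u=\w\Lambda D^\beta P$, so
$\|D^\beta u\|_p\le\alpha(I)\|D^\beta P\|_p$ by~\eqref{class}. Thus
$D^\beta g\in L_2\cap L_p$ and $\h{D^\beta g}\in L_1$. Fubini's theorem,
Minkowski's inequality, 4), and~\eqref{inv} now yield
$$
\|\Lambda_{\Psi_l}g\|_p\le\sum_{[\beta]=s}
\|\eta_\delta D^\beta\Psi_l\|_{\Mp}\|D^\beta g\|_p
\le c\sum_{[\beta]=s}\|\eta_\delta D^\beta\Psi_l\|_{\Mp}\|D^\beta P\|_p.
$$
By 5), the series in~\eqref{poisson} converges absolutely in $L_p$,
and~\eqref{band} follows.

\smallskip
\emph{Step 2. The bounded operators $T_\nu=\Phi\Gamma_\nu$.} Let $f\in\Sch$,
and take $P$ from Lemma~\ref{diff}. By~\eqref{V}, $T_\nu P=\Phi\Gamma P$ for
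every $\nu\in\Z_+$, so
$$
f-T_\nu f=(f-P)-T_\nu(f-P)+(P-\Phi\Gamma P).
$$
Lemmas~\ref{diff} and~\ref{shift}(ii), together with~\eqref{band}, give
\begin{equation}\label{T}
\|f-T_\nu f\|_p\le c\,(1+\|\Gamma_\nu\|)\,\omega_s(f,1)_p.
\end{equation}
Both sides are continuous in $f$ with respect to the $L_p$-norm.
Hence~\eqref{T} holds for all $f\in X_p$.

\smallskip
\emph{Step 3. The case $j=0$.} By Lemmas~\ref{shift}(ii) and~\ref{lim},
$Q_0(f,\vp,\w\vp)$ is well defined and equals $\lim_\nu T_\nu f$ in $L_p$. In
cases (II) and (III), the norms $\|\Gamma_\nu\|$ are bounded, and letting
$\nu\to\infty$ in~\eqref{T} we get~\eqref{est2}. In case (I), we write
$$
f-Q_0(f,\vp,\w\vp)=(f-T_0f)-\sum_{\nu=0}^\infty
\Phi(\Gamma_{\nu+1}f-\Gamma_\nu f).
$$
The first term is at most $c\,\omega_s(f,1)_p$ in norm by~\eqref{T}, and the
$\nu$-th term of the series is at most $c\,w_\nu E_{M^\nu}(f)_p$ by~\eqref{G}.
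This is~\eqref{est1}.

\smallskip
\emph{Step 4. Dilation.} For $j\in\Z_+$, put $F=f(M^{-j}\cdot)$. A change of
variables shows that
$$
\omega_s(F,1)_p=m^{j/p}\Omega_s(f,M^{-j})_p,\qquad
E_{M^\nu}(F)_p=m^{j/p}E_{M^{\nu+j}}(f)_p.
$$
Clearly $F\in X_p$, and in case (I) we have $F\in\Bes$ by~\eqref{index}. By
Definition~\ref{coef}, $Q_j(f,\vp,\w\vp)=Q_0(F,\vp,\w\vp)(M^j\cdot)$, whence
$$
\|f-Q_j(f,\vp,\w\vp)\|_p=m^{-j/p}\|F-Q_0(F,\vp,\w\vp)\|_p.
$$
Applying Step~3 to $F$, we obtain~\eqref{est1} and~\eqref{est2}.~~$\Diamond$

\begin{thebibliography}{99}

\bibitem{BDR} C. de Boor, R. DeVore, A. Ron, Approximation from shift-invariant
subspaces of $L_2(\rd)$, Trans. Amer. Math. Soc. 341 (1994), 787--806.

\bibitem{Jia} R.-Q. Jia, Approximation by quasi-projection operators in Besov
spaces, J. Approx. Theory 162 (2010), 186--200.

\bibitem{JM} R.-Q. Jia, C. A. Micchelli, Using the refinement equations for the
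construction of pre-wavelets II: powers of two, in: Curves and Surfaces,
Academic Press, 1991, 209--246.

\bibitem{Joh} M. J. Johnson, On the approximation order of principal
shift-invariant subspaces of $L_p(\rd)$, J. Approx. Theory 91 (1997), 279--319.

\bibitem{K25} Yu. Kolomoitsev, Special measures of smoothness for approximation
by sampling operators in $L_p(\rd)$, arXiv:2507.00667.

\bibitem{K26} Yu. Kolomoitsev, Approximation by Kantorovich-type operators in
general Banach spaces, arXiv:2607.28246.

\bibitem{KS17} Yu. Kolomoitsev, M. Skopina, Approximation by multivariate
Kantorovich--Kotelnikov operators, J. Math. Anal. Appl. 456 (2017), 195--213.

\bibitem{KS20} Yu. Kolomoitsev, M. Skopina, Approximation by sampling-type
operators in $L_p$-spaces, arXiv:2001.08796.

\bibitem{KS21} Yu. Kolomoitsev, M. Skopina, Approximation by multivariate
quasi-projection operators and Fourier multipliers, arXiv:2006.13272.

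\bibitem{KS22} Yu. Kolomoitsev, M. Skopina, Uniform approximation by
multivariate quasi-projection operators, arXiv:2008.06977.

\bibitem{KT} Yu. Kolomoitsev, S. Tikhonov, Properties of moduli of smoothness
in $L_p(\rd)$, arXiv:1907.12788.

\bibitem{NU} H. Q. Nguyen, M. Unser, A sampling theory for non-decaying
signals, Appl. Comput. Harmon. Anal. 43 (2017), 76--93.

\bibitem{Nik} S. M. Nikol'skii, Approximation of Functions of Several Variables
and Imbedding Theorems, Springer, 1975.

\bibitem{SF} G. Strang, G. Fix, A Fourier analysis of the finite element
variational method, in: Constructive Aspects of Functional Analysis, Edizioni
Cremonese, Rome, 1973, 793--840.

\bibitem{Wil} G. Wilmes, On Riesz-type inequalities and $K$-functionals related
to Riesz potentials in $\R^N$, Numer. Funct. Anal. Optim. 1 (1979), 57--77.

\end{thebibliography}

\end{document}
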